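\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\sH}{\mathscr H}
\newcommand{\sD}{\mathscr D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\lc}{\lesssim}
\newcommand{\F}{F^s_{p,q}}
\newcommand{\X}{X^s_{p,q}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Haar system as a basic sequence]{The Haar system as a basic sequence in Triebel-Lizorkin spaces: the complete range}
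\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 46B15, 42C40}
\keywords{Haar system, basic sequence, unconditionality, Triebel-Lizorkin spaces}

\begin{abstract}
We find all $(s,p,q)$ for which the Haar system is an unconditional basic sequence in $F^s_{p,q}(\R^d)$, and all for which it can be ordered as a basic sequence. Both ranges contain open sets with $s>1$, and $s=1$ is an exceptional value. We also identify the closed span of the system for all $p<\infty$. In particular, the span is dense in $F^1_{p,q}$, $p<1$, exactly when $2<q<\infty$. This answers questions of Garrig\'os, Seeger and Ullrich.
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

Garrig\'os, Seeger and Ullrich \cite{GSU} determined when the Haar system is an unconditional basis of $\F(\R^d)$, and when its natural enumerations are Schauder bases. Both properties force $s<1$. Here we drop the requirement that the system span the whole space, and we solve the resulting problems for all parameters. We also determine the space which the system does span.

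We begin with the notation. Let $h^{(0)}=\one_{[0,1)}$ and $h^{(1)}=\one_{[0,1/2)}-\one_{[1/2,1)}$. The Haar system $\sH_d$ consists of the functions
\[
h(x)=\prod_{i=1}^d h^{(\epsilon_i)}(2^kx_i-\nu_i),\qquad k\ge0,\quad \nu\in\Z^d,\quad \epsilon\in\{0,1\}^d,
\]
where $\epsilon=0$ is allowed only if $k=0$. We call $k(h)=k$ the level of $h$, write $Q_h$ for its supporting cube, and put $c_h(f)=|Q_h|^{-1}\int fh$. The span $V$ of $\sH_d$ is the space of compactly supported dyadic step functions. It lies in $\F$ precisely when $s<1/p$ or $(s,p)=(0,\infty)$; see \cite[\S8.5]{GSU}. In that case $\X$ denotes its closure.

An enumeration $\{u_n\}$ of $\sH_d$ is a \emph{basic sequence} in $\F$ if $V\subset\F$ and $\{u_n\}$ is a Schauder basis of $\X$. Equivalently, the operators
\[
S_Rf=\sum_{n\le R}c_{u_n}(f)\,u_n
\]
are uniformly bounded on $V$ in the $\F$ quasi-norm. The system is an \emph{unconditional basic sequence} if every enumeration is basic. Equivalently, there is a constant $K$ with
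\begin{equation}\label{K}
\Big\|\sum_h\varepsilon_hc_h(f)h\Big\|_{\F}\le K\|f\|_{\F},\qquad f\in V,\quad \varepsilon_h\in\{0,\pm1\}.
\end{equation}

Put $\sigma(p)=\max\{d(\frac1p-1),\frac1p-1\}$. For $p,q<\infty$, Theorem 1.1 of \cite{GSU}, which builds on \cite{Tr10,SU1,SU2}, says that $\sH_d$ is an unconditional basis of $\F$ if and only if $s<1$ and
\begin{equation}\label{range}
\max\{\sigma(p),\sigma(q)\}<s<\min\{1/p,1/q\}.
\end{equation}
Natural enumerations are Schauder bases in the pentagon $\sigma(p)<s<\min\{1,1/p\}$ by \cite{GSU18}, and on its edge $s=\sigma(p)<1$, $p\le1$, by \cite{GSU}. Three questions about the upper edge $s=1$ were left open in \cite[Remarks 9.2, 11.2, 12.3]{GSU}: whether $V$ is dense when $q>2$, what $X^1_{p,q}$ is when $q\le2$, and whether $\sH_d$ is an unconditional basic sequence.

Above that edge the dyadic averaging operators of level $N$ have norms comparable to $2^{N(s-1)}$ on $\F$ \cite[Corollary 8.3]{GSU}, so one might expect no positive results there. In fact the restriction $s<1$ has only to be replaced by $s\neq1$.

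\begin{theorem}\label{T1}
Let $0<p,q\le\infty$ and $s\in\R$. Then $\sH_d$ is an unconditional basic sequence in $\F(\R^d)$ if and only if \eqref{range} holds and $s\ne1$.

If \eqref{range} holds and $s>1$, then for $f\in V$
\begin{equation}\label{equiv}
\|f\|_{\F}\approx\Big\|\Big(\sum_{h\in\sH_d}\big(2^{k(h)s}|c_h(f)|\one_{Q_h}\big)^q\Big)^{1/q}\Big\|_p .
\end{equation}
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
\fill[black!12] (0,-1)--(0,0)--(1,1)--(1.5,1)--(1,0)--cycle;
\fill[black!40] (1,1)--(2,2)--(1.5,1)--cycle;
\draw[->] (-0.1,0)--(2.4,0) node[right]{$\frac1p$};
\draw[->] (0,-1.1)--(0,2.1) node[above]{$s$};
\draw[dashed] (0,0)--(2,2);
\draw[dashed] (0,-1)--(1,0);
\draw[thick] (1,0)--(2,2);
\draw[thick] (1,1)--(1.5,1);
\draw[dotted] (0,1) node[left]{$1$}--(1,1);
\draw[dotted] (1.5,1)--(1.5,0) node[below]{$\frac{d+1}d$};
\draw[dotted] (2,2)--(2,0) node[below]{$\frac d{d-1}$};
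\node[below] at (1,0) {$1$};
\node[left] at (0,-1) {$-1$};
\draw[fill=white] (2,2) circle (1pt);
\end{tikzpicture}
\caption{The pentagon (light) and the additional region for the basic sequence property (dark). For $d=1$ the dark region is unbounded.}
\end{figure}

The natural enumerations are those of \cite[Definition 1.2]{GSU}. We write $I=[0,1)^d$, $I_\nu=\nu+I$, and $\lambda Q$ for the concentric dilate of a cube $Q$.

\begin{definition}
An enumeration $\{u_n\}$ is \emph{strongly admissible} if there is $b\ge1$ such that $n<n'$ whenever $u_n,u_{n'}$ are supported in the same cube $5I_\nu$ and $k(u_{n'})\ge k(u_n)+b$.
\end{definition}

\begin{theorem}\label{T2}
Let $0<p,q\le\infty$ and $s\in\R$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some enumeration of $\sH_d$ is a basic sequence in $\F(\R^d)$.
\item[(b)] Every strongly admissible enumeration is a basic sequence in $\F(\R^d)$.
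\item[(c)] Either $s\neq1$ or $q\le2$, and one of the following holds:
\begin{enumerate}
\item[(i)] $\sigma(p)<s<1/p$;
\item[(ii)] $s=\sigma(p)<1/p$ and $p\le1$;
\item[(iii)] $s=0$ and $p=\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $s\le1$ the implication (c)$\Rightarrow$(b) is in \cite{GSU}. The new points are the range $s>1$ and the failure of every enumeration when $s=1$, $q>2$.

Both theorems are explained by the structure of $\X$. Fix $\eta\in C_c^\infty(\{|\xi|<1\})$ with $\eta=1$ for $|\xi|\le1/2$, and let $\widehat{\varPi_Nf}=\eta(2^{-N}\cdot)\widehat f$. For $f\in F^1_{p,2}$ the \emph{pointwise gradient}
\[
Df(x)=\lim_{N\to\infty}\nabla\varPi_Nf(x)
\]
exists almost everywhere (see \S\ref{grad}). When $p<1$ it can vanish although $f$ is not constant, as it does for step functions.

\begin{theorem}\label{T3}
Let $0<p<\infty$, $0<q\le\infty$ and $s<1/p$.
\begin{enumerate}
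\item[(a)] If $s<1$, or if $s=1$ and $q>2$, then $\X$ is the closure of $\cS$ in $\F$. Thus $\X=\F$ when $q<\infty$.
\item[(b)] If $s>1$, or if $s=1$ and $q\le2$, then
\[
\X=\{f\in\F:\ Df=0\text{ a.e.}\}.
\]
\item[(c)] If $s=1$ and $q\le2$, then $\dist(f,X^1_{p,q})\approx\|Df\|_p$, and $D$ induces an isomorphism of $F^1_{p,q}/X^1_{p,q}$ onto $L^p(\R^d;\mathbb C^d)$.
\end{enumerate}
\end{theorem}

The case $s<1$ of (a) is well known. Theorems \ref{T2} and \ref{T3} show that the range in \cite[Theorem 1.3]{GSU} cannot be enlarged by any reordering, in spite of the density for $s=1$, $2<q<\infty$.

\begin{corollary}\label{C}
Some enumeration of $\sH_d$ is a Schauder basis of $\F(\R^d)$ if and only if $p,q<\infty$, $s<1$, and (i) or (ii) of Theorem \ref{T2} holds.
\end{corollary}

The closest precedent for $s>1$ is due to Oswald \cite{Os}. He considers Besov spaces on the cube defined by \emph{first order} differences, and shows that for $p<1$ the Haar system is an unconditional basis exactly when $\sigma(p)<s<1/p$. For $s\ge1$ those spaces differ from the Fourier analytic ones, and $s=1$ is not exceptional for them. Parts (b) and (c) of Theorem \ref{T3} have models in Aleksandrov's description of the closed span of Cauchy kernels in $L^p$, $p<1$ \cite{Al}, and in Shapiro's work on harmonic Hardy spaces \cite{Sh}. The proof of (a) uses a stopped random walk, in the manner of Kahane's construction of smooth singular measures \cite{Ka}.

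\subsection*{This paper}
Preliminary estimates are collected in \S\ref{S2}. Theorem \ref{T3} is proved in \S\ref{S3}, and Theorem \ref{T2} in \S\ref{S4}. The two directions of Theorem \ref{T1} occupy \S\ref{S5} and \S\ref{S6}. A final remark settles the unconditionality question for $B^1_{p,q}$, also raised in \cite{GSU}.

\section{Preliminaries}\label{S2}

\subsection{Quasi-norms and maximal functions}
Let $\sD_N$, $N\geq 0$, be the family of dyadic cubes of side $2^{-N}$, and let $\E_N$ be the operator of averaging over these cubes. For $Q\in\sD_N$, let $h_Q$ be the Haar function on $Q$ with $\epsilon=(1,0,\dots,0)$.

Put $r=\min\{1,p,q\}$, and fix $a>d/r$ and an integer $M>a+|s|+2$. Take $\beta^\circ,\beta\in C_c^\infty((-\frac12,\frac12)^d)$ such that $\widehat{\beta^\circ}\ne0$ for $|\xi|\le1$, $\widehat\beta\ne0$ for $\frac18\le|\xi|\le1$, and $\beta$ has vanishing moments up to order $M$. Let $\beta_k=2^{kd}\beta(2^k\cdot)$ for $k\in\Z$. Set $L_0f=\beta^\circ*f$ and $L_kf=\beta_k*f$ for $k\ge1$. For $p<\infty$ we use the quasi-norm
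\[
\|f\|_{\F}=\big\|\{2^{ks}L_kf\}_{k\ge0}\big\|_{L^p(\ell^q)},
\]
whose $r$th power is subadditive; see \cite[2.4.6]{Tr92}. Replacing $L_k$ by $\Delta_k=\varPi_k-\varPi_{k-1}$, with $\Delta_0=\varPi_0$, gives an equivalent one. For $p=\infty$ we use (see \cite[\S12]{FJ}, \cite[\S2]{GSU})
\begin{equation}\label{pinf}
\|f\|_{F^s_{\infty,q}}=\sup_{N\ge0}\sup_{Q\in\sD_N}\Big(\fint_Q\sum_{k\ge N}|2^{ks}L_kf|^q\Big)^{1/q},
\end{equation}
and $\|f\|_{F^s_{\infty,\infty}}=\sup_k2^{ks}\|L_kf\|_\infty\lc\|f\|_{F^s_{\infty,q}}$.

Let $\fM_jg(x)=\sup_y|g(x+y)|(1+2^j|y|)^{-a}$. If $p<\infty$ and $g_j$ has spectrum in $\{|\xi|\le2^j\}$, then Peetre's inequality \cite[1.3.1, 1.6.2]{Tr83} states that
\begin{equation}\label{peetre}
\big\|\{2^{-jl}\fM_j\nabla^lg_j\}_j\big\|_{L^p(\ell^q)}\lc\big\|\{g_j\}_j\big\|_{L^p(\ell^q)},\qquad l=0,1,\dots,
\end{equation}
and likewise with $\ell^\infty$. We write $\cM_ug=(\cM|g|^u)^{1/u}$, where $\cM$ is the Hardy-Littlewood maximal operator. By the Fefferman-Stein inequality, $\cM_u$ is bounded on $L^p(\ell^q)$ if $u<\min\{p,q\}$ and $p<\infty$.

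\subsection{Known results}
We quote three facts about the Haar system.
\begin{enumerate}
\item[(H1)] If $p,q<\infty$, $s<1$ and \eqref{range} holds, then $\sH_d$ is an unconditional basis of $\F$ \cite[Theorem 2.21]{Tr10}.
\item[(H2)] If $s<1$ and (c) of Theorem \ref{T2} holds, then the operators $S_R$ of a strongly admissible enumeration are uniformly bounded on $\F$. Such enumerations exist \cite[Theorem 1.4 and \S10]{GSU}.
\item[(H3)] If $1<p\le\infty$ and $s\le\sigma(p)$, then $f\mapsto\int_If$ is unbounded on $C_c^\infty$ in the $\F$ quasi-norm \cite[\S8.5]{GSU}.
\end{enumerate}

\subsection{Estimates at a single scale}
Let
\[
U_{N,k}=\{x:\min_i\dist(x_i,2^{-N}\Z)\le2^{-k}\}.
\]
This set fills a fraction $O(2^{N-k})$ of each cube in $\sD_N$. We say that $v$ has \emph{$\mu$ moments at level $N$} if, on each cube of $\sD_N$, it is orthogonal to the polynomials of degree $<\mu$. For $\mu=0$ this is no condition. The next lemma collects estimates of the kind used in \cite{GSU18,GSU}.

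\begin{lemma}\label{single}
Let $v$ be bounded, $0<p\le\infty$, $0\le\mu\le M$ and $k,N\geq0$.
\begin{enumerate}
\item[(i)] If $v$ is constant on the cubes of $\sD_N$, then $L_kv=0$ outside $U_{N,k}$.
\item[(ii)] If $v$ has $\mu$ moments at level $N$, $k\le N$ and $0<u\le1$, then
\[
|L_kv(x)|\lc2^{(k-N)(\mu-\sigma(u))}\Big(\fint_{|y-x|_\infty\le2^{1-k}}(\E_N|v|)^u\,dy\Big)^{1/u}.
\]
Hence $\|L_kv\|_p\lc2^{(k-N)(\mu-\sigma(p)_+)}\big\|\E_N|v|\big\|_p$.
\item[(iii)] If $v$ has $\mu$ moments at level $N$ and is constant on the cubes of $\sD_{N+m}$, then
\[
2^{(k-N)s}\|L_kv\|_p\le C_m\|v\|_p\begin{cases}2^{-(k-N)(1/p-s)},&k\ge N,\\ 2^{-(N-k)(s+\mu-\sigma(p)_+)},&k<N.\end{cases}
\]
\end{enumerate}
For $\Z^d$-periodic $v$, the norm estimates hold in $L^p(I)$ for $\beta_k*v$ and all $k\in\Z$.
\end{lemma}

\begin{proof}
Part (i) follows from $\int\beta=0$; note that $U_{N,0}=\R^d$.

For (ii), subtract from the kernel its Taylor polynomial of degree $<\mu$ on each $Q\in\sD_N$. This gives $|L_kv(x)|\lc2^{(k-N)(\mu+d)}\sum_Q\fint_Q|v|$, where the sum runs over cubes contained in $\{|y-x|_\infty\le2^{1-k}\}$. Now use $\ell^u\subset\ell^1$. The norm bound follows with $u=\min\{1,p\}$, since averaging is a contraction on $L^{p/u}$.

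In (iii), the case $k<N$ follows from (ii). If $k\ge N$, then $|L_kv|\lc\sup_{3Q}|v|$ on $Q\in\sD_N$, and $L_kv=0$ outside $U_{N+m,k}$. The periodic case is proved in the same way.
\end{proof}

Let $s<1/p$. Taking $N=\mu=0$ in (iii), we obtain
\begin{equation}\label{step}
\|v\|_{\F}\le C_m\|v\|_p\quad\text{if $v$ is constant on the cubes of $\sD_m$.}
\end{equation}
If $p<\infty$, every such $v\in L^p$ is therefore the limit of its truncations to large cubes, and lies in $\X$.

\subsection{A family of test functions}\label{dipole}
Given $0<t<\infty$, put $e=d$ if $t\le1$ and $e=1$ if $t>1$, so that $\sigma(t)=e(1/t-1)$. No nonzero polynomial is orthogonal to all dyadic step functions on a cube. Hence finitely many moments of such a step function can be prescribed. In particular there is a dyadic step function $\psi$ on $\R^e$ which is supported in $[-1,1)^e$, equals $1$ on $[0,1)^e$, and is orthogonal to the polynomials of degree $<M$. For $l\ge2$ let
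\[
\psi_l(x)=2^{le}\psi\big(2^l(x_1-\tfrac12),\dots,2^l(x_e-\tfrac12)\big)\one_I(x).
\]
Then $\psi_l\in V$ and $\|\psi_l\|_t\approx2^{-l\sigma(t)}$. A translate of $\psi_l$ satisfies the hypotheses of Lemma \ref{single}(iii) with $N=l-1$, $\mu=M$, and $m$ independent of $l$. So for $t=p$ and $s<1/p$,
\begin{equation}\label{dip1}
\|\psi_l\|_{\F}\lc2^{l(s-\sigma(p))}.
\end{equation}
On the other hand, for $1\le j<l$,
\begin{equation}\label{dip2}
c_{h_Q}(\psi_l)=2^{je}\quad\text{if }Q\in\sD_j,\ \ Q\subset[\tfrac12,\tfrac12+2^{-j})^e\times[0,1)^{d-e}.
\end{equation}

\section{The closed span: proof of Theorem \ref{T3}}\label{S3}

In this section $p<\infty$ and $s<1/p$.

\subsection{The pointwise gradient}\label{grad}
Let $p<1$. Since $F^0_{p,2}$ is the local Hardy space \cite[2.5.8]{Tr83},
\begin{equation}\label{hardy}
\big\|\sup_{N\geq0}|\nabla\varPi_Nf|\big\|_p\lc\|\nabla f\|_{F^0_{p,2}}\lc\|f\|_{F^1_{p,2}}.
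\end{equation}
As $\cS$ is dense in $F^1_{p,2}$, it follows that $\nabla\varPi_Nf$ converges almost everywhere and in $L^p$. The limit defines a bounded operator $D:F^1_{p,2}\to L^p$. If $f$ is bounded, and smooth near $x$, then $\nabla\varPi_Nf(x)\to\nabla f(x)$. In particular $D$ vanishes on $V$.

For $s>1$, the condition $Df=0$ lets the high frequencies of $f$ control the gradient of its low frequency part. This is the source of all our positive results in that range.

\begin{lemma}\label{rigid}
Let $s>1$, $f\in\F$ and $Df=0$. Then
\begin{equation}\label{key}
\big\|\{2^{N(s-1)}\nabla\varPi_Nf\}_{N\ge0}\big\|_{L^p(\ell^q)}\lc\|f\|_{\F}.
\end{equation}
Moreover $\varPi_Nf\to f$ in $\F$, and $2^{N(s-1)}\|\nabla\varPi_Nf\|_p\to0$.
\end{lemma}

\begin{proof}
Almost everywhere, $\nabla\varPi_Nf=-\sum_{j>N}\nabla\Delta_jf$. Therefore
\begin{equation}\label{tail}
2^{N(s-1)}|\nabla\varPi_Nf|\le\sum_{j>N}2^{-(j-N)(s-1)}\,2^{j(s-1)}|\nabla\Delta_jf|.
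\end{equation}
Together with \eqref{peetre} this gives \eqref{key}. If $\varPi_Nf\to f$, then $2^{js}\|\Delta_jf\|_p\to0$, and the last assertion also follows from \eqref{tail}.

The convergence $\varPi_Nf\to f$ is automatic for $q<\infty$, so let $q=\infty$. The function $G=\sup_N2^{N(s-1)}\fM_N\nabla\varPi_Nf$ is in $L^p$. There is a vector valued $\Theta\in\cS$ such that $\Delta_jf=2^{j(d-1)}\Theta(2^j\cdot)*\nabla\varPi_{j+m}f$ for all $j,m\ge1$. Thus
\[
2^{js}|\Delta_jf(x)|\le2^{-m(s-1)}\int|\Theta(y)|\min\big\{G(x-2^{-j}y),\,(1+2^m|y|)^aG(x)\big\}\,dy .
\]
At almost every $x$, the function $G$ is finite and approximately continuous. At such a point the integral tends to $\|\Theta\|_1G(x)$ as $j\to\infty$. Since $m$ is arbitrary, $2^{js}\Delta_jf\to0$ almost everywhere. By dominated convergence,
\[
\|f-\varPi_Nf\|_{F^s_{p,\infty}}\lc\big\|\sup_{j>N}2^{js}|\Delta_jf|\big\|_p\to0.\qedhere
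\]
\end{proof}

\subsection{Approximation by step functions}

\begin{lemma}\label{approx}
There are $m_0$ and $\gamma>0$ with the following property. For every $g\in L^p$ with spectrum in $\{|\xi|\le2^N\}$ there is $A_Ng\in L^p$, constant on the cubes of $\sD_{N+m_0}$, such that $\E_NA_Ng=\E_Ng$ and
\[
2^{ks}\|L_k(g-A_Ng)\|_p\lc2^{-\gamma|k-N|}\,2^{N(s-1)}\|\nabla g\|_p,\qquad k\ge0.
\]
\end{lemma}

\begin{proof}
As in \S\ref{dipole}, choose dyadic step functions $\zeta_\alpha$ on $I$ with $\int_I\zeta_\alpha x^{\alpha'}=\delta_{\alpha\alpha'}$ for $|\alpha|,|\alpha'|<M$. With $g_I=\int_Ig$, define on $I$
\[
Ag=g_I+\sum_{|\alpha|<M}\zeta_\alpha\int_I(g-g_I)x^\alpha\,dx .
\]
Define $A_N$ by rescaling $A$ to each cube of $\sD_N$. Then $v=g-A_Ng$ has $M$ moments at level $N$, and
\[
\sup_{3Q}|v|\lc\inf_QH\quad(Q\in\sD_N),\qquad\text{where } H=2^{-N}\fM_N\nabla g .
\]
By \eqref{peetre}, $\|H\|_p\lc2^{-N}\|\nabla g\|_p$. For $k\le N$ the claim now follows from Lemma \ref{single}(ii).

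Let $k>N$. The $L^p$ quasi-norm of $L_kv$ on $U_{N+m_0,k}$ is $\lc2^{(N-k)/p}\|H\|_p$. Elsewhere $L_kv=L_kg$. By Taylor's formula and \eqref{peetre},
\[
\|L_kg\|_p\lc2^{-kM}\|\fM_N\nabla^Mg\|_p\lc2^{(N-k)M}2^{-N}\|\nabla g\|_p.
\]
This suffices, since $s<\min\{1/p,M\}$.
\end{proof}

By \eqref{step}, $A_Ng\in\X$. Taking $g=\varPi_Nf$, we conclude that
\begin{equation}\label{dist}
\dist(f,\X)\lc\liminf_{N\to\infty}2^{N(s-1)}\|\nabla\varPi_Nf\|_p\quad\text{if }\varPi_Nf\to f\text{ in }\F.
\end{equation}

\subsection{Proof of (b) and (c)}
In these cases $\F\hookrightarrow F^1_{p,2}$, so $D$ is continuous and vanishes on $\X$. For $s>1$ the converse inclusion follows from Lemma \ref{rigid} and \eqref{dist}.

Let $s=1$ and $q\le2$. Then \eqref{dist} gives $\dist(f,X^1_{p,q})\lc\|Df\|_p$. The reverse bound holds because $Df=D(f-v)$ for $v\in X^1_{p,q}$. This proves (b), and shows that $D$ maps the quotient isomorphically onto a closed subspace of $L^p(\R^d;\mathbb C^d)$. That subspace contains $D(x_i\one_Q)=\one_Q\,\mathbf e_i$ for all $i$ and all dyadic $Q$, so it is the whole space.

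\subsection{Proof of (a)}\label{walk}
For $s<t<1/p$ we have $V\subset F^t_{p,1}\hookrightarrow\F$. Hence $V$ lies in the closure of $\cS$. It remains to show that each $f\in C_c^\infty$ lies in $\X$. For $s<1$ this is immediate from \eqref{dist}. So let $s=1$, $p<1$ and $q>2$. By the embedding in $q$, we may assume $q<\infty$.

Let $r_j=\sum_{J\in\sD_j,\,J\subset[0,1)}h_J$ be the Rademacher functions on $[0,1)$. Fix integers $n,\kappa\ge1$. Let $\tau$ be the first time $k$ at which $n^{-1}\sum_{j<k}r_j$ equals $1$ or $-\kappa$, and let
\[
Z=\frac1n\sum_{j\ge0}r_j\one_{\{\tau>j\}}\in\{1,-\kappa\}.
\]
The gambler's ruin formulas give $|\{Z=-\kappa\}|=(\kappa+1)^{-1}$ and $\int_0^1\tau=\kappa n^2$. Extend these functions periodically, and put $w(t)=\int_0^tZ$. Since $\{\tau>j\}$ is a union of dyadic intervals of length $2^{-j}$,
\begin{equation}\label{w}
\|w\|_\infty\le1/n,\qquad\int_0^1|1-w'|^p=(\kappa+1)^{p-1}.
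\end{equation}

We claim that for $\chi\in C_c^\infty$ and $W(x)=\chi(x)w(x_i)$,
\begin{equation}\label{W}
\|W\|_{F^1_{p,q}}\le C_\chi\big(n^{-1}+(\kappa n^{2-q})^{1/q}\big).
\end{equation}
Let $\Omega$ be a finite union of cubes $I_\nu$ containing the support of $\chi$. The function $v_j=n^{-1}(r_j\one_{\{\tau>j\}})(x_i)\one_\Omega$ has one moment at level $j$ and is constant on the cubes of $\sD_{j+1}$. Lemma \ref{single}(iii) gives $\|L_kv_j\|_q\lc2^{-|k-j|/q}\|v_j\|_q$. Hence
\[
\|Z(x_i)\one_\Omega\|_{F^0_{q,q}}^q\lc\sum_j\|v_j\|_q^q=|\Omega|\,\kappa n^{2-q}.
\]
All $L_kW$ are supported in a fixed compact set. By H\"older's inequality and \cite[2.3.8]{Tr83},
\[
\|W\|_{F^1_{p,q}}\le C_\chi\|W\|_{F^1_{q,q}}\le C_\chi\big(\|W\|_{F^0_{q,q}}+\|\nabla W\|_{F^0_{q,q}}\big).
\]
Now $\nabla W=w(x_i)\nabla\chi+\chi Z(x_i)\mathbf e_i$. Since $L^q\hookrightarrow F^0_{q,q}$ and $\chi$ is a pointwise multiplier of $F^0_{q,q}$, we obtain \eqref{W}.

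Put $g=f-\sum_i\partial_if\cdot w(x_i)$. By \eqref{W}, $g\in F^1_{p,q}$, and $\|f-g\|_{F^1_{p,q}}\to0$ as $n\to\infty$ for fixed $\kappa$. By \eqref{w},
\[
\|\nabla g\|_p^p\le C_f\big((\kappa+1)^{p-1}+n^{-p}\big).
\]
Since $\nabla g$ is bounded and compactly supported, $\varPi_N\nabla g\to\nabla g$ in $L^p$ by dominated convergence. So \eqref{dist} gives $\dist(g,X^1_{p,q})\lc\|\nabla g\|_p$. Letting first $n\to\infty$ and then $\kappa\to\infty$, we find that $f\in X^1_{p,q}$. \qed

\section{The basic sequence property: proof of Theorem \ref{T2}}\label{S4}

\subsection{An oscillation estimate}
We need a local form of the Sobolev embedding which includes the edge $s=\sigma(p)$.

\begin{lemma}\label{osc}
Let $p<1$ and $s\ge\sigma(p)$. Let $f$ be bounded, and suppose that $G\ge\sup_j2^{js}\fM_j\Delta_jf$. Then
\[
\fint_Q|f-\varPi_Nf|\lc2^{-Ns}\Big(\fint_QG^p\Big)^{1/p},\qquad Q\in\sD_N.
\]
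\end{lemma}

\begin{proof}
Let $\rho=d/(d+s)$, so that $\rho\le p<1$. For dyadic $Q'\subset Q$ put $b_{Q'}=|Q'|^{1/\rho}\inf_{Q'}G$. If $Q'\in\sD_j$, then $\int_{Q'}|\Delta_jf|\lc b_{Q'}$. Hence $\int_Q|f-\varPi_Nf|\lc\sum_{Q'}b_{Q'}$. For $\lambda>0$,
\[
\#\{Q':b_{Q'}>\lambda\}\le\sum_j2^{jd}\,\big|\{x\in Q:G(x)>\lambda2^{jd/\rho}\}\big|\le2\lambda^{-\rho}\int_QG^\rho .
\]
As $\rho<1$, this yields $\sum b_{Q'}\lc\|G\|_{L^\rho(Q)}$. Divide by $|Q|$ and apply H\"older's inequality.
\end{proof}

\subsection{Sufficient conditions}
We prove (c)$\Rightarrow$(b). By (H2) we may assume $1\le s<1/p$ and $s\ge\sigma(p)$, with $q\le2$ if $s=1$. Smooth cutoffs do not preserve the condition $Df=0$, so we localize a maximal function rather than $f$.

For $f\in V$ let
\[
G=\sup_j2^{js}\fM_j\Delta_jf+\sup_N2^{N(s-1)}\fM_N\nabla\varPi_Nf .
\]
Then $\|G\|_p\lc\|f\|_{\F}$, by \eqref{peetre} and either \eqref{hardy} or \eqref{key}. For $Q\in\sD_N$, put $a_Q=\fint_{3Q}f$ if $N\ge1$, and $a_Q=0$ if $N=0$. The oscillation of $\varPi_Nf$ on $3Q$ is $\lc2^{-Ns}\inf_QG$. For $N=0$ the same bound holds for $\sup_{3Q}|\varPi_0f|$. Lemma \ref{osc} therefore gives
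\begin{equation}\label{omega}
\omega_Q:=\fint_{3Q}|f-a_Q|\lc2^{-Ns}\Big(\fint_{3Q}G^p\Big)^{1/p}.
\end{equation}

Let $S=S_Rf$ for a strongly admissible enumeration, and fix $\nu\in\Z^d$. Let $N$ be the least level of a Haar function which is supported in $5I_\nu$ and is not among $u_1,\dots,u_R$. Then, on $5I_\nu$, the sum $S$ contains all terms of level $<N$ and none of level $\ge N+b$. So $S$ is constant there on the cubes of $\sD_{N+b}$. If $N\ge1$, then on each $Q'\in\sD_N$ in $5I_\nu$ the function $S-\E_Nf$ has mean zero and is bounded by $C_b\fint_{Q'}|f-\E_Nf|$. If $N=0$, then $|S|\le C_b\fint_{Q'}|f|$ on $Q'$. In both cases
\begin{equation}\label{Sloc}
\sup_{3Q}|S-a_Q|\lc\omega_Q,\qquad Q\in\sD_N,\quad Q\subset3I_\nu .
\end{equation}
Let $H=\sum\omega_Q\one_Q$, summed over these cubes, and let $g_\nu=\|G\|_{L^p(5I_\nu)}$. By \eqref{omega}, $\|H\|_p\lc2^{-Ns}g_\nu$.

If $k\ge N$, then \eqref{Sloc} and Lemma \ref{single}(i) give $|L_kS|\lc H\one_{U_{N+b,k}}$ on $I_\nu$. Thus
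\[
2^{ks}\|L_kS\|_{L^p(I_\nu)}\lc2^{-(k-N)(1/p-s)}g_\nu .
\]
If $0\le k<N$, consider $v=(S-f)\one_{3I_\nu}$. It has one moment at level $N$, and $\E_N|v|\lc H$. By Lemma \ref{single}(ii),
\[
2^{ks}\|L_k(S-f)\|_{L^p(I_\nu)}\lc2^{-(N-k)(s+1-\sigma(p))}g_\nu .
\]
Summing the two geometric series, we obtain
\[
\|\{2^{ks}L_kS\}\|_{L^p(I_\nu;\ell^q)}\lc\|\{2^{ks}L_kf\}\|_{L^p(I_\nu;\ell^q)}+g_\nu ,
\]
uniformly in $R$ and $\nu$. Taking $p$th powers and summing in $\nu$ gives $\|S_Rf\|_{\F}\lc\|f\|_{\F}$.

\subsection{Necessary conditions}
The implication (b)$\Rightarrow$(a) is clear. Assume (a). Then $V\subset\F$, and every $c_h$ is bounded on $V$. For $p\le1$, \eqref{dip1} and \eqref{dip2} force $s\ge\sigma(p)$.

Suppose that $p>1$ and $s\le\sigma(p)$. Then $s<0$, so $L^p\hookrightarrow\F$. For $f\in C_c^\infty$ we thus have $\E_Nf\to f$ in $\F$, and $\int_I\E_Nf=\int_If$. By (H3), $c_{\one_I}$ is unbounded on $V$, a contradiction.

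It remains to exclude $s=1$, $q>2$, $\frac d{d+1}\le p<1$.

\begin{proposition}\label{noorder}
Let $\frac d{d+1}\le p<1$, and let $f\in C_c^\infty$ satisfy $f(x)=x_1$ on $I$. There is $c>0$ such that, for every finite $E\subset\sH_d$ with $h_I\in E$,
\[
\Big\|f-\sum_{h\in E}c_h(f)h\Big\|_{F^1_{p,\infty}}\ge c.
\]
\end{proposition}

\begin{proof}
Call the difference $g$, and put
\[
G=\sup_j\big(2^j\fM_j\Delta_jg+2^{-j}\fM_j\nabla^2\Delta_jg\big).
\]
By \eqref{peetre}, $\|G\|_p\lc\|g\|_{F^1_{p,\infty}}$. On $Q\in\sD_N$ we have $|\nabla^2\varPi_Ng|\lc2^N\inf_QG$. By Taylor's formula and Lemma \ref{osc}, there is an affine function $P$ with
\[
\fint_Q|g-P|\lc2^{-N}\Big(\fint_QG^p\Big)^{1/p}.
\]
The functional $\alpha_Q=-2^{N+2}c_{h_Q}$ takes the value $\partial_1P$ on an affine function $P$, independently of $Q$. So for every child $Q'$ of $Q$,
\[
|\alpha_Q(g)-\alpha_{Q'}(g)|^p\lc\fint_QG^p .
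\]
For $Q\subset I$ we have $\alpha_Q(g)=0$ if $h_Q\in E$, and $\alpha_Q(g)=1$ otherwise. Consider the cubes $Q\subset I$ such that $h_Q\in E$ and $h_{Q'}\notin E$ for some child $Q'$. Each of them satisfies $|Q|\lc\int_QG^p$. They cover $I$, because $h_I\in E$ and $E$ is finite. Summing over the maximal ones gives $1\lc\int_IG^p$.
\end{proof}

For $q>2$, this $f$ lies in $X^1_{p,q}$ by Theorem \ref{T3}. If $\{u_n\}$ were basic, then $f=\sum a_nu_n$ in $F^1_{p,q}$. Since $F^1_{p,q}\hookrightarrow L^1$ \cite[2.7.1]{Tr83}, necessarily $a_n=c_{u_n}(f)$. This contradicts Proposition \ref{noorder}, and Theorem \ref{T2} is proved. \qed

\begin{proof}[Proof of Corollary \ref{C}]
Separability requires $p,q<\infty$. Among the remaining triples in Theorem \ref{T2}(c), Theorem \ref{T3} shows that $\X=\F$ exactly when $s<1$.
\end{proof}

\section{Proof of Theorem \ref{T1}: sufficient conditions}\label{S5}

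Assume \eqref{range}. If $s<1$ and $p,q<\infty$, apply (H1). If $p$ or $q$ is infinite, then $-1<s<0$ and $p,q>1$. In that case $\F$ is the dual of $F^{-s}_{p',q'}$ (see \cite[2.11.2]{Tr83}, \cite{FJ}), to which (H1) applies. Finite Haar multipliers are symmetric, so \eqref{K} follows by duality.

It remains to prove \eqref{equiv} for $s>1$, in which case $p,q<1$. We use a lemma on thin sets. For $p<q$ it is an instance of the concave function inequality for martingales; see \cite{Bu}.

\begin{lemma}\label{thin}
Let $0<p,q<\infty$, $\theta<\min\{1/p,1/q\}$ and $0<\delta\le1$. For finitely many dyadic cubes $Q$, let $a_Q\ge0$, and let $E_Q\subset Q$ satisfy $|E_Q|\le\delta|Q|$. Then
\[
\Big\|\Big(\sum_Qa_Q^q\one_{E_Q}\Big)^{1/q}\Big\|_p\lc\delta^\theta\Big\|\Big(\sum_Qa_Q^q\one_Q\Big)^{1/q}\Big\|_p .
\]
\end{lemma}

\begin{proof}
Put $t=p/q$, $F=\sum a_Q^q\one_Q$ and $\widetilde F=\sum a_Q^q\one_{E_Q}$. For $t=1$ the claim is trivial. For $t>1$, take $u>t$ close to $t$. By H\"older's inequality, $\int\widetilde Fg\lc\delta^{1/u}\int F\,\cM_{u'}g$ for $g\ge0$. Since $u'<t'$, we get $\|\widetilde F\|_t\lc\delta^{1/u}\|F\|_t$.

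Let $t<1$ and $\lambda>0$. Call $Q$ good if $\sum_{Q'\supseteq Q}a_{Q'}^q\le\lambda$. The other cubes lie in $\{F>\lambda\}$, and $\sum_{Q\text{ good}}a_Q^q\one_Q\le\min\{F,\lambda\}$. By Chebyshev's inequality,
\[
|\{\widetilde F>\delta\lambda\}|\le|\{F>\lambda\}|+\frac1\lambda\int\min\{F,\lambda\}.
\]
Integration against $\lambda^{t-1}d\lambda$ gives $\|\widetilde F\|_t\lc\delta\|F\|_t$.
\end{proof}

\begin{proof}[Proof of \eqref{equiv}]
Choose $u<\min\{p,q\}$ with $\sigma(u)<s$, and $\theta$ with $s<\theta<\min\{1/p,1/q\}$. Write
\[
v_j=\sum_{k(h)=j}c_h(f)h,\qquad C_j=\sum_{k(h)=j}|c_h(f)|\one_{Q_h}.
\]
The right side of \eqref{equiv} is comparable to $\Gamma=\|\{2^{js}C_j\}\|_{L^p(\ell^q)}$.

For $x\in Q\in\sD_k$ and $j>k$, the inclusion $\ell^u\subset\ell^1$ gives
\[
\fint_Q|\Delta_jf|\lc2^{(k-j)d}\sum_{Q'\in\sD_j,\,Q'\subset Q}\inf_{Q'}\fM_j\Delta_jf\lc2^{(j-k)\sigma(u)}\cM_u(\fM_j\Delta_jf)(x).
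\]
Split $f=\varPi_kf+\sum_{j>k}\Delta_jf$. Haar functions of level $k\ge1$ have mean zero, so
\[
2^{ks}C_k\lc2^{k(s-1)}\fM_k\nabla\varPi_kf+\sum_{j>k}2^{-(j-k)(s-\sigma(u))}\cM_u(2^{js}\fM_j\Delta_jf).
\]
For $k=0$ the first term is replaced by $\fM_0\Delta_0f$. Now \eqref{key}, \eqref{peetre} and the Fefferman-Stein inequality give $\Gamma\lc\|f\|_{\F}$.

For the converse, Lemma \ref{single}(ii) with $\mu=0$ gives $|L_{j-m}v_j|\lc2^{m\sigma(u)}\cM_uC_j$ for $0\le m\le j$. Hence
\[
\big\|\{2^{(j-m)s}L_{j-m}v_j\}_{j\ge m}\big\|_{L^p(\ell^q)}\lc2^{-m(s-\sigma(u))}\Gamma .
\]
For $m\ge1$, Lemma \ref{single}(i) gives
\[
|L_{j+m}v_j|\lc\sum_{Q\in\sD_j}\big(\sup_{3Q}C_j\big)\one_{Q\cap U_{j+1,j+m}},
\]
and $\sup_{3Q}C_j\lc\inf_Q\cM_uC_j$. By Lemma \ref{thin} with $\delta\approx2^{-m}$,
\[
\big\|\{2^{(j+m)s}L_{j+m}v_j\}_{j\ge0}\big\|_{L^p(\ell^q)}\lc2^{-m(\theta-s)}\Gamma .
\]
Summing the $r$th powers of these bounds in $m$ yields $\|f\|_{\F}\lc\Gamma$.
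\end{proof}

\section{Proof of Theorem \ref{T1}: necessary conditions}\label{S6}

Assume \eqref{K}, so that (c) of Theorem \ref{T2} holds. Until \S\ref{Sinf} we let $p<\infty$. We must exclude the cases $s=\sigma(p)$, $s=1$, $s\le\sigma(q)$ and $s\ge1/q$. For $s>1$ smooth test functions are not available, so all examples will be built inside $V$.

\subsection{The lines $s=\sigma(p)$ and $s=1$}\label{lines}
Let $B(t)=\int_{x_1<t}\beta(x)\,dx$. Then
\begin{equation}\label{jump}
\beta_k*\one_{\{y_1>z\}}(x)=B(2^k(x_1-z)).
\end{equation}
The function $B$ is supported in $(-\frac12,\frac12)$. It is not identically zero, because $\widehat\beta(\xi_1,0)\not\equiv0$. So $|B|\ge c_0>0$ on some interval $J_0$. Apply this to the jump of $h_Q$ across the middle of $Q\in\sD_j$. We obtain a set $E_Q\subset\frac12Q$ with $|E_Q|\approx|Q|$ on which $|L_{j+2}h_Q|\ge c_0$.

For $f\in V$ write $f_\pm=\sum\pm c_h(f)h$. Flipping one sign shows that
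\[
\max_h|c_h(f)L_kh(x)|^r\le2\operatorname{Av}_\pm|L_kf_\pm(x)|^r ,
\]
where the average is over all choices of signs. Take $k=j+2$ and use the triangle inequality in $L^{p/r}(\ell^{q/r})$. The Fefferman-Stein inequality allows us to replace $E_Q$ by $Q$, and we get
\begin{equation}\label{signs}
\Big\|\Big\{2^{js}\sum_{Q\in\sD_j}|c_{h_Q}(f)|\one_Q\Big\}_j\Big\|_{L^p(\ell^q)}\lc\max_\pm\|f_\pm\|_{\F}\le K\|f\|_{\F}.
\end{equation}

If $s=\sigma(p)$, then $p\le1$. Take $f=\psi_l$ with $t=p$. The right side of \eqref{signs} is bounded by \eqref{dip1}. The left side is $\gtrsim l^{1/p}$ by \eqref{dip2}, a contradiction.

If $s=1$, then $q\le2$. Take a real $g\in\cS$ with spectrum in the unit ball and $\partial_1g\ge1$ on $I$. By Lemma \ref{approx} and \eqref{step}, the truncation $f_N\in V$ of $A_Ng$ to a sufficiently large cube satisfies $\|f_N\|_{F^1_{p,q}}\lc1$. For $Q\subset I$ of level $j<N$,
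\[
|c_{h_Q}(f_N)|=|c_{h_Q}(g)|\ge2^{-j-2}.
\]
So the left side of \eqref{signs} is $\gtrsim N^{1/q}$, again a contradiction.

\subsection{Independent copies}
From now on $\sigma(p)<s<1/p$. Widely separated frequencies were already used in the counterexamples of \cite{SU1}. We let the separation tend to infinity, which turns \eqref{K} into an inequality for independent random variables.

Let $\phi\in V$ be supported in $I$ with $\int\phi=0$, and let $\tilde\phi$ be its periodic extension. Put
\[
y_k=2^{ks}\beta_k*\tilde\phi,\qquad Y_\phi=\|\{y_k\}_{k\in\Z}\|_{\ell^q},\qquad\phi_N=2^{-Ns}\tilde\phi(2^N\cdot)\one_I .
\]
Lemma \ref{single}(iii) with $\mu=1$ gives, for some $\gamma>0$,
\begin{equation}\label{decay}
\|y_k\|_{L^p(I)}\le C_\phi2^{-\gamma|k|},\qquad2^{ks}\|L_k\phi_N\|_p\le C_\phi2^{-\gamma|k-N|}.
\end{equation}
In particular $Y_\phi\in L^p(I)$. For a function $Y\ge0$ on $I$ define
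\[
\Psi_n(Y)=\Big(\int_{I^n}\big\|\{Y(x^j)\}_{j=1}^n\big\|_{\ell^q}^p\,dx^1\cdots dx^n\Big)^{1/p}.
\]

\begin{lemma}\label{copies}
If $\phi^\sharp=\sum\varepsilon_hc_h(\phi)h$ with $\varepsilon_h\in\{0,\pm1\}$, then $\Psi_n(Y_{\phi^\sharp})\le K\Psi_n(Y_\phi)$ for all $n$.
\end{lemma}

\begin{proof}
For large $m$, the functions $\phi_{jm}$, $1\le j\le n$, involve disjoint sets of Haar levels. Hence $\sum_j\phi^\sharp_{jm}$ arises from $\sum_j\phi_{jm}$ by a multiplier as in \eqref{K}. It therefore suffices to show that
\begin{equation}\label{limit}
\lim_{m\to\infty}\Big\|\sum_{j=1}^n\phi_{jm}\Big\|_{\F}=\Psi_n(Y_\phi).
\end{equation}
Fix $T$ and let $m>2T$. In the sequence $\{2^{ks}\sum_jL_k\phi_{jm}\}_k$, the terms with $|k-jm|>T$ have total quasi-norm at most $C_{\phi,n}2^{-\gamma T}$, by \eqref{decay}. The remaining terms occupy disjoint ranges of $k$ for different $j$, and for them
\begin{equation}\label{block}
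2^{ks}L_k\phi_{jm}(x)=\one_I(x)\,y_{k-jm}(2^{jm}x),
\end{equation}
unless $x$ is within distance $O(2^{T-jm})$ of $\partial I$. On that exceptional set both sides are bounded by $C_{\phi,T}$.

The function $Y_{\phi,T}=\|\{y_k\}_{|k|\le T}\|_{\ell^q}$ is continuous and periodic. For $x$ uniformly distributed in $I$, the law of $(2^mx,\dots,2^{nm}x)$ modulo $1$ tends weakly to Lebesgue measure on the torus, as one checks on characters. So the quasi-norm of the remaining terms tends to $\Psi_n(Y_{\phi,T})$. Letting $T\to\infty$ and using the $r$-triangle inequality proves \eqref{limit}.
\end{proof}

\subsection{The case $s\le\sigma(q)$}\label{low}
Here $\sigma(q)>\sigma(p)$, so $q<p$. By the law of large numbers in $L^{p/q}$, $n^{-1/q}\Psi_n(Y_\phi)\to\|Y_\phi\|_{L^q(I)}$. Lemma \ref{copies} gives
\begin{equation}\label{Lq}
\|Y_{\phi^\sharp}\|_{L^q(I)}\le K\|Y_\phi\|_{L^q(I)}.
\end{equation}
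Take $\phi=\psi_l$ from \S\ref{dipole}, with $t=q$. Since $s<1/q$, the periodic version of Lemma \ref{single}(iii), with exponent $q$, yields
\[
\|Y_\phi\|_{L^q(I)}^q\lc2^{lq(s-\sigma(q))}.
\]
Next, average over signs as in the proof of \eqref{signs}. Note that $\beta_{j+2}*\tilde h_Q=L_{j+2}h_Q$ on $E_Q$. By \eqref{dip2},
\[
\max_\pm\|Y_{\phi_\pm}\|_{L^q(I)}^q\gtrsim\sum_j\sum_{Q\in\sD_j}|Q|\,|2^{js}c_{h_Q}(\phi)|^q\ge\sum_{j=1}^{l-1}2^{jq(s-\sigma(q))}.
\]
The last sum is at least $(l-1)2^{lq(s-\sigma(q))}$. This contradicts \eqref{Lq} for large $l$.

\subsection{The case $s\ge1/q$}\label{high}
Suppose first that $s>0$. Let $\phi(x)=\varphi(x_1)\one_I(x)$, where $\varphi$ is a $1$-periodic dyadic step function of mean zero, with jumps $\delta_z$ at the points $z$. We claim that
\begin{equation}\label{tails}
|\{x\in I:Y_\phi(x)>\lambda\}|\approx\lambda^{-1/s}\sum_{0\le z<1}|\delta_z|^{1/s},\qquad\lambda\ge\lambda_0(\varphi),
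\end{equation}
with implicit constants independent of $\varphi$.

By \eqref{jump}, $y_k(x)=2^{ks}\sum_z\delta_zB(2^k(x_1-z))$. Choose $k_0$ so that $2^{-k_0}$ is less than all distances between jumps. As $s>0$, the contribution of the indices $k<k_0$ to $Y_\phi$ is bounded. The contribution of $k\ge k_0$ is the disjointly supported sum
\[
\sum_z|\delta_z|\,\Phi(x_1-z),\qquad\Phi(t)=\|\{2^{ks}B(2^kt)\}_{k\ge k_0}\|_{\ell^q}.
\]
We have $\Phi(t)\lc|t|^{-s}$, and $\Phi\ge c_02^{ks}$ on $2^{-k}J_0$ for each $k\ge k_0$. Hence $|\{\Phi>\lambda\}|\approx\lambda^{-1/s}$ for large $\lambda$, which proves \eqref{tails}.

Now put $\theta_i=\sum_{j=1}^i4^{-j}$, and let $\varphi=\one_{[0,\theta_l)}-\theta_l$ on $[0,1)$. It has two jumps of size one in each period. For $1\le i<l$, its Haar coefficient on the dyadic interval $[\theta_i,\theta_i+4^{-i})$ is $4^i(\theta_l-\theta_i)\in[\frac14,\frac13)$. Let $\varphi^\sharp$ be the sum of these $l-1$ terms of the Haar expansion. Only the $i$th term is discontinuous at $\theta_i$. So $\varphi^\sharp$ has at least $l-1$ jumps of size $\ge\frac14$. The corresponding $\phi^\sharp$ is a Haar projection of $\phi$.

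By \eqref{tails}, there are $\Lambda\approx l^s$ and $\lambda_0=\lambda_0(l)$ such that
\[
|\{x\in I: Y_\phi>\lambda\}|\le|\{x\in I: Y_{\phi^\sharp}>\Lambda\lambda\}|,\qquad\lambda\ge\lambda_0 .
\]
Thus $Y_\phi\one_{\{Y_\phi>\lambda_0\}}$ is stochastically dominated by $Y_{\phi^\sharp}/\Lambda$. The functional $\Psi_n$ is monotone under stochastic domination, so Lemma \ref{copies} gives
\[
\Psi_n(Y_\phi)^r\le(K/\Lambda)^r\,\Psi_n(Y_\phi)^r+\lambda_0^r\,n^{r/q}.
\]
Fix $l$ so large that $\Lambda>K$. Then $n^{-1/q}\Psi_n(Y_\phi)$ is bounded in $n$. But $Y_\phi\notin L^q(I)$, by \eqref{tails} and $q\ge1/s$. Hence, for independent uniformly distributed $x^j$,
\[
n^{-1/q}\|\{Y_\phi(x^j)\}_{j\le n}\|_{\ell^q}\to\infty\quad\text{almost surely}.
\]
This is the strong law of large numbers if $q<\infty$, and it is clear if $q=\infty$. Fatou's lemma gives a contradiction.

The remaining case is $s=0$, $q=\infty$. Then $\Psi_n(Y)\to\|Y\|_\infty$, so Lemma \ref{copies} gives $\|Y_{\phi^\sharp}\|_\infty\le K\|Y_\phi\|_\infty$. Take
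\begin{equation}\label{alt}
\varphi=\sum_{j=0}^{l-1}(-1)^jh_{[0,2^{-j})},\qquad\varphi^\sharp=\sum_{j=0}^{l-1}h_{[0,2^{-j})}.
\end{equation}
Since $|\varphi|\le2$, we have $\|Y_\phi\|_\infty\lc1$. Since $\varphi^\sharp$ has a jump of size at least $l$ at $0$, \eqref{jump} gives $\|Y_{\phi^\sharp}\|_\infty\ge c_0l$. This is impossible for large $l$.

\subsection{The case $p=\infty$}\label{Sinf}
By Theorem \ref{T2}, $-1<s\le0$. We must exclude $s=0$, and also $s\le\sigma(q)$ with $s<0$.

Let $s=0$, and take $\phi,\phi^\sharp$ from \eqref{alt}. The functions $L_k\phi$ are uniformly bounded. For $k\ge1$ they are supported within $2^{-k}$ of the hyperplanes $x_i\in\{0,1\}$ and $x_1=2^{-j}$, $j\ge1$. For $k\ge N$, this set fills a fraction $O((k-N+1)2^{N-k})$ of any cube in $\sD_N$. By \eqref{pinf}, $\|\phi\|_{F^0_{\infty,q}}\lc1$. On the other hand $\|\phi^\sharp\|_{F^0_{\infty,\infty}}\ge c_0l$, so \eqref{K} fails.

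Let $s<0$ and $s\le\sigma(q)$, so that $q<\infty$. Then \eqref{decay} holds with $p=\infty$. As in Lemma \ref{copies}, we may discard the terms with $|k-jm|>T$ at a cost of $C_{\phi,n}2^{-\gamma T}$. Consider the average in \eqref{pinf} over $Q\in\sD_N$. An index $j$ with $jm\le N-m$ contributes nothing. An index with $jm\ge N+m$ contributes at most $\|Y_{\phi,T}\|_{L^q(I)}^q+C_{\phi,T}2^{-m}$, by \eqref{block}. There are at most two other indices, and they contribute at most $C_\phi$. For $Q=I$, the contribution of every $j$ tends to $\|Y_{\phi,T}\|_{L^q(I)}^q$.

Letting $m\to\infty$ and then $T\to\infty$, we see that all limit points of $\|\sum_{j\le n}\phi_{jm}\|_{F^s_{\infty,q}}^q$ lie between
\[
n\|Y_\phi\|_{L^q(I)}^q\qquad\text{and}\qquad n\|Y_\phi\|_{L^q(I)}^q+C_\phi .
\]
Apply this to $\phi$ and $\phi^\sharp$, and let $n\to\infty$. We obtain \eqref{Lq}, which was disproved in \S\ref{low}. The proof of Theorem \ref{T1} is complete. \qed

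\begin{remark}
Let $\frac d{d+1}\le p<1$. The Haar system is not an unconditional basic sequence in $B^1_{p,q}(\R^d)$ for any $0<q\le\infty$. Otherwise the proof of \eqref{signs} would give the same inequality with $\ell^q(L^p)$ and $B^1_{p,q}$. For $q<\infty$ this fails for the functions $f_N$ of \S\ref{lines}, because Lemma \ref{approx} and \eqref{step} apply to Besov quasi-norms as well.

For $q=\infty$, the embedding $F^1_{p,3}\hookrightarrow B^1_{p,\infty}$ would give
\[
\sup_j2^j\Big\|\sum_{Q\in\sD_j}c_{h_Q}(f)\one_Q\Big\|_p\lc\|f\|_{F^1_{p,3}},\qquad f\in V.
\]
By Theorem \ref{T3}(a), the embedding $F^1_{p,3}\hookrightarrow L^1$ and Fatou's lemma, this extends to all $f\in F^1_{p,3}$. Letting $j\to\infty$, we would get $\|\partial_1W\|_p\lc\|W\|_{F^1_{p,3}}$ for the Lipschitz functions $W=\chi\,w(x_1)$ of \S\ref{walk}. Since $|w'|\ge1$ almost everywhere and $|w|\le 1/n$, this contradicts \eqref{W} as $n\to\infty$.
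\end{remark}

\end{document}
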